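\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}

\begin{center}
{\bf\Large Computing the partition function of the Ising model on a square
lattice faster than the transfer matrix}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a deterministic algorithm for the exact joint density of states of the
Ising model on an $L\times L$ square lattice, and hence for its partition
function at every temperature and field. With open boundary conditions it takes
time $O(1.998^L)$ and memory $2^{L/2+o(L)}$. With periodic boundary conditions
it takes time $O(3.39^L)$. The transfer matrix needs $2^L$ and $4^L$ steps,
respectively, and to our knowledge these bases had not been lowered. The
algorithm recovers the partition function from truncated low- and
high-temperature expansions. Every term of these expansions has a cut that
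carries exponentially fewer states than usual. The bounds are proved, and no
numerical results are reported.
\end{abstract}

\section{Introduction}

The thermodynamics of a finite Ising system is contained in one table of
integers. Let $\Omega(n,k)$ be the number of configurations of spins
$S_i=\pm1$ with $n$ up spins and $k$ antiparallel bonds. On an $L\times L$
lattice with $N_b$ bonds, coupling $J$ and field $H$,
\begin{equation}
Z=\sum_{n,k}\Omega(n,k)\exp\big[-\beta J(2k-N_b)+\beta H(2n-L^2)\big].
\end{equation}
The table has only $O(L^4)$ entries, but all known ways of computing it take
exponential time. The zero-field solution gives just the sums
$\sum_n\Omega(n,k)$ \cite{beale}.

Malarz et al.\ \cite{malarz} computed $\Omega$ for the open $8\times8$ lattice
by merging the histograms of smaller lattices. Their last merge runs over $4^L$
pairs of borders. They also noted that periodic boundary conditions would be
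preferable but more expensive. The fastest known method is the site-by-site
transfer matrix \cite{binder,bhanot,creswick,kim}. Up to polynomial factors, it
takes time $2^L$ on the open lattice and $4^L$ on the torus. No other order of
summing out the spins does better, since the two graphs have treewidth $L$ and
$2L-O(1)$ \cite{kiyomi}.

Here we lower both bases, as shown in Tab.~\ref{tab}. We write the partition
function as a signed combination of restricted sums, and choose a different
order of summation for each of them.

\begin{table}[h]
\centering
\caption{Cost of computing all $\Omega(n,k)$, up to factors $2^{o(L)}$.}
\label{tab}\vspace{2mm}
\begin{tabular}{lllll}
\hline
 & \multicolumn{2}{l}{open} & \multicolumn{2}{l}{periodic}\\
 & time & memory & time & memory\\
\hline
row transfer matrix & $2^L$ & $2^L$ & $4^L$ & $2^L$\\
this paper & $1.998^L$ & $2^{L/2}$ & $3.39^L$ & $2^L$\\
\hline
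\end{tabular}
\end{table}

\section{Calculations}

Time is counted in bit operations and memory in bits, and $L$ is large. All
numbers that occur are rationals with polynomially many bits.

\subsection{The algorithm}
\label{sec_alg}

\paragraph{Four truncated series.}
Choose a set $M$ of $m$ \emph{marked} bonds. For a bond $e=\langle i,j\rangle$
put $\sigma_e=S_iS_j$. Let $W(S)=z^nu^{k'}$, where $k'$ counts the antiparallel
unmarked bonds, and define
\begin{equation}
F(t)=\sum_S W(S)\prod_{e\in M}t^{(1-\sigma_e)/2}=\sum_{j=0}^mF_j\,t^j .
\end{equation}
Then $F(u)=\sum_{n,k}\Omega(n,k)z^nu^k$, so it suffices to find $F$. The $F_j$
are low-temperature coefficients. The identity
$2t^{(1-\sigma)/2}=(1+t)+(1-t)\sigma$ gives the high-temperature form
\begin{equation}
\label{eq_G}
2^mF(t)=\sum_{j=0}^mG_j(1+t)^{m-j}(1-t)^j,\qquad
G_j=\sum_SW(S)\sum_{\substack{X\subseteq M\\|X|=j}}\ \prod_{e\in X}\sigma_e .
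\end{equation}

\begin{lemma}
\label{lem_int}
Let $a,b$ be integers in $[0,m/2)$ with $a+b+2>m/2$. Then $F$ can be computed
in polynomial time from $F_j,F_{m-j}$ for $j\le a$ and $G_j,G_{m-j}$ for
$j\le b$.
\end{lemma}

\begin{proof}
The data are rational linear functions of $F_0,\dots,F_m$. Suppose that they
all vanish. Then $F$ has degree at most $m-a-1$ and is divisible by $t^{a+1}$.
By \eqref{eq_G} it is also divisible by $(1-t^2)^{b+1}$. Since
$a+1+2(b+1)>m-a-1$, we get $F=0$. So the linear system determines $F$, and
Gaussian elimination solves it for each monomial in $u$ and $z$.
\end{proof}

Each of the required quantities has the form
\begin{equation}
\label{eq_sum}
\sum_{\eta\in\{0,1\}^M,\ |\eta|=j}\ \sum_SW(S)\prod_{e\in M}\phi(\eta_e,\sigma_e).
\end{equation}
For $F_j$ and $F_{m-j}$, which we call \emph{type F}, the function $\phi$ is
the indicator of $\sigma=1-2\eta$ and of $\sigma=2\eta-1$, respectively. For
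$G_j$ and $G_{m-j}$, which we call \emph{type G}, it is $\sigma^\eta$ and
$\sigma^{1-\eta}$. We call $\eta$ the \emph{pattern}, and a bond with
$\eta_e=1$ \emph{active}.

The two types are useful in perpendicular directions. In type F, the pattern
\emph{along} a path of marked bonds fixes its spins up to a global flip. In
type G, a bond with given $\eta_e$ is a product of two one-site factors, so
fixing the pattern on the bonds \emph{across} a curve cuts the lattice there.
The number of patterns on $\ell$ bonds with at most $c$ active ones satisfies
\begin{equation}
\label{eq_count}
\sum_{i\le c}\binom{\ell}{i}\le(1+\lambda)^\ell\lambda^{-c}
\qquad(0<\lambda\le1).
\end{equation}

\paragraph{Selecting a cut.}
Take a list of disjoint sets of marked bonds, called \emph{lines}, each with a
rational threshold. Suppose that the total number of active bonds on the lines
is at most the sum of the thresholds. Halve the list and count the active bonds
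in both halves. Keep the first half if it satisfies the same inequality.
Otherwise the second half does, and we keep that one. After $O(\log L)$ steps
we have \emph{selected} one line whose count is at most its threshold. This
bisection rule is also used by Tu \cite[Sec.~3]{tu}.

More generally, we ask for the numbers of active bonds in a sequence of subsets
of $M$, starting with $M$ itself. Each subset is determined by the earlier
answers. The list of subsets and answers is a \emph{record}. A pattern produces
a given record exactly when it has the recorded counts, so the records
partition the patterns. We enumerate the records, skip those whose answers do
not add up, and evaluate the part of \eqref{eq_sum} belonging to each.

To impose a record, give each of its subsets a formal variable. Multiply
$\phi(1,\sigma_e)$ by the variables of all subsets containing $e$, and sum
freely over $\eta_e$. This is again a nearest-neighbour model, now with
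polynomial weights, and we need the coefficient of the recorded monomial.
Powers above the recorded ones are dropped throughout. Our records have
$O(\sqrt L)$ entries. Hence the number of records, and the cost of storing or
multiplying the polynomials, are $(m+1)^{O(\sqrt L)}=2^{o(L)}$.

\paragraph{Frontiers.}
Regard a part of the lattice as a family of parallel \emph{columns}. A
\emph{frontier} contains one site of each column $x$, at a height $f(x)$ with
$|f(x+1)-f(x)|\le1$. We store a vector indexed by the frontier spins. It is the
product of the factors on or below the frontier, summed over the spins strictly
below it.

A \emph{move} raises one column by one step while preserving the inequality. It
multiplies in the new factors and sums out the old spin, all of whose
neighbours are then on or below the frontier. A move involves only this column
and the two adjacent ones. Its cost is the length of the vector times
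$2^{o(L)}$.

If $f\le g$ are frontiers, then $f$ can be moved to $g$. Indeed, among the
columns with $f(x)<g(x)$ take one with the least $f(x)$. An adjacent column
$x'$ has $f(x')\ge f(x)$, either by this choice or because
$f(x')=g(x')\ge g(x)-1$. So column $x$ can be raised.

\subsection{Periodic boundary conditions}
\label{sec_torus}

Mark all vertical bonds, so that $m=L^2$, and take $a=b=\lfloor m/4\rfloor$. In
type G, let line $y$ consist of the bonds from row $y$ to row $y+1$. In type F,
interchange the two axes, and let line $y$ consist of the bonds within row $y$.
In both cases there are $L$ lines of $L$ bonds, with at most $L^2/4$ active
bonds in all.

Put $K=\lfloor L^{1/4}\rfloor$. Divide the rows into $K$ consecutive
\emph{bands} and the columns into $K$ consecutive \emph{blocks}, of sizes
$\lfloor L/K\rfloor$ or $\lceil L/K\rceil$. A horizontal bond belongs to the
column of its left end. Record the count of each band, and select in the band a
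line whose count is at most the band's mean. Record also the count of each
selected line in each block. This gives $O(K^2+K\log L)=O(\sqrt L)$ entries.

Let the selected lines be $y_i$, with counts $p_iL$, for $0\le i<K$. Then
\begin{equation}
\label{eq_mean}
\frac1K\sum_{i=0}^{K-1}p_i\le\frac14+o(1).
\end{equation}
Renumber cyclically so that $p_0=p:=\min_ip_i$ and
$0=y_0<y_1<\dots<y_{K-1}$. Put $y_K=L$ and $p_K=p$. We apply \eqref{eq_count}
with $\lambda=7/10$ and $\lambda=3/10$, and write
\[
A=\log_2\tfrac{17}{10},\quad B=\log_2\tfrac{10}{7},\quad
A'=\log_2\tfrac{13}{10},\quad B'=\log_2\tfrac{10}{3}.
\]

\paragraph{Starting vectors.}
The sum is the trace of the transfer operator from row $0$ to its copy, row
$L$. The site weights and horizontal bonds of this row are counted at row $L$.
In type F we take the trace in the basis of spin configurations. In type G we
take it in the basis of characters $\prod_{x\in X}S_x$. There the operator
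depends on row $0$ only through the bonds of line $0$, so the character
determines the pattern on that line. In both cases only basis vectors whose
pattern on line $0$ has the recorded block counts contribute. By
\eqref{eq_count} there are at most
\begin{equation}
\label{eq_start}
2\cdot2^{(A'+B'p)L}
\end{equation}
of them. Propagating each at cost $2^L$ would already beat $4^L$. We now make
the propagation cheaper as well.

\paragraph{Compressed blocks.}
Suppose that the frontier lies on a selected row throughout a block of $\ell$
columns, with recorded count $c$. Consider the $\ell-2$ interior spins of the
block.

In type F, only configurations with at most $c$ active bonds inside the block
contribute. In type G, the interior spins enter the remaining factors only
through the vertical bonds above them or, in row $L$, through the starting
character. So the remaining sum, as a function of these spins, is a combination
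of the characters given by patterns with at most $c$ active bonds. The
components of the stored vector along all other characters contribute nothing.

In either type we may therefore project the interior onto a known subspace of
dimension at most $2\cdot2^{A\ell+Bc}$, and store only the coordinates in that
subspace. We then say that the block is \emph{held}. Moves outside the held
blocks do not involve their interiors, so they act directly on the compressed
vector. Holding or releasing one block is a linear map on $\ell=o(L)$ spins,
and costs a factor $2^{o(L)}$. If $U$ columns lie outside the held blocks, and
these blocks have total count $c$, the vector has length at most
\begin{equation}
\label{eq_size}
2^{AL+(1-A)U+Bc+o(L)} .
\end{equation}
Its length also never exceeds $2^L$.

\begin{lemma}
\label{lem_link}
Let $i<j$ and $d=y_j-y_i$. The frontier can be moved from row $y_i$ to row
$y_j$, with all blocks held at the beginning and at the end, using vectors of
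length at most
\[
2^{AL+B\max(p_i,p_j)L+2(1-A)d+o(L)} .
\]
\end{lemma}

\begin{proof}
Let $c_h$ and $c'_h$ be the counts of lines $y_i$ and $y_j$ in block $h$, and
put $\Delta=(p_j-p_i)L$. Number the blocks cyclically, starting just after a
place where the partial sums of $c'_h-c_h-\Delta/K$ are maximal. Then
$\sum_{h\le s}(c'_h-c_h)\le s\Delta/K\le\max(0,\Delta)$, that is,
\begin{equation}
\label{eq_cycle}
\sum_{h\le s}c'_h+\sum_{h>s}c_h\le\max(p_i,p_j)L\qquad(0\le s\le K).
\end{equation}
Let $I_s$ be the union of the first $s$ blocks. Define frontiers $f_0=y_i$ and
\[
f_s(x)=\max\{y_i,\ y_j-\operatorname{dist}(x,I_s)\}\qquad(1\le s\le K),
\]
with distances measured around the torus. Thus $f_s$ is a plateau at height
$y_j$ over $I_s$, with two diagonal slopes leading down to $y_i$. We have
$f_0\le f_1\le\dots\le f_K=y_j$.

While moving from $f_s$ to $f_{s+1}$, hold blocks $1,\dots,s$ at height $y_j$,
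and hold every block at distance at least $d$ from $I_{s+1}$ at height $y_i$.
The two frontiers agree on these blocks. At most $2d+3\lceil L/K\rceil$ columns
lie outside them, and their total count is bounded by \eqref{eq_cycle}. Before
and after each such stage, first release the blocks no longer needed and then
hold the new ones, one at a time. This leaves at most one more block unheld.
Now apply \eqref{eq_size}.
\end{proof}

\paragraph{Choosing the rows at which to stop.}
Let $q_1\ge\dots\ge q_K=p$ be the numbers $p_0,\dots,p_{K-1}$ in decreasing
order. Fix $r$, and stop at exactly those rows $y_i$ with $p_i\le q_r$. These
include $y_0$ and $y_K$. At most $r-1$ selected rows are skipped, so
consecutive stops are at most $(r/K+o(1))L$ apart. Put $\kappa=2(1-A)/B$. By
Lemma~\ref{lem_link}, all vectors have length at most
$2^{(A+B(q_r+\kappa r/K)+o(1))L}$.

Choose $r$ to minimize $q_r+\kappa r/K$, and call the minimum $p+\nu$. Taking
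$r=K$ shows that $0<\nu\le\kappa$. For every $r$ we have
$q_r-p\ge\max(0,\nu-\kappa r/K)$. Averaging over $r$ and using \eqref{eq_mean},
\[
\frac14-p+o(1)\ge\int_0^1\max(0,\nu-\kappa w)\,dw=\frac{\nu^2}{2\kappa}.
\]
So if the propagation is expensive, there are few starting vectors. Together
with \eqref{eq_start}, the time for one record is $2^{(\gamma+o(1))L}$, where
\begin{align}
\gamma&=A+A'+(B+B')p+B\nu\nonumber\\
&\le A+A'+\frac{B+B'}4+B\nu-\frac{(B+B')\nu^2}{2\kappa}+o(1)\nonumber\\
&\le A+A'+\frac{B+B'}4+\frac{B(1-A)}{B+B'}+o(1).
\label{eq_gamma}
\end{align}
The last step maximizes over $\nu$. The four terms are less than $0.76554$,
$0.37852$, $0.56289$ and $0.05359$. Their sum is less than $1.7606$, whereas
$\log_23.39>1.7612$.

\subsection{Open boundary conditions}
\label{sec_open}

Let $L=2N+1$, with sites $(x,y)$ for $|x|,|y|\le N$. An even $L$ is reduced to
this case by adding a row and a column whose sites and bonds have weight $1$.
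This multiplies the sum by a known power of $2$.

\emph{Ring} $r$ consists of the sites with $\max(|x|,|y|)=r$. A bond between
two rings is \emph{radial}. The diagonals divide the lattice into four closed
sectors, and each bond lies in exactly one of them. In the top sector
$y\ge|x|$, take the rings as the columns of Sec.~\ref{sec_alg}, with $x$ as the
height. A frontier is then an \emph{arm} $\{(g(r),r)\}$, with $|g(r)|\le r$ and
$|g(r+1)-g(r)|\le1$. Arms in the other sectors are obtained by rotation.

Each half-diagonal is an arm of both adjacent sectors. Hence any arm can be
moved once around the centre and back to itself, as in the corner transfer
matrix method \cite{baxter}. The sum is the trace of the resulting operator,
with the factors on the starting arm counted once. One starting configuration
costs $2^{N+o(L)}$ time and memory. Using all $2^{N+1}$ of them would take time
$2^{L+o(L)}$, so we must save an exponential factor.

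Put $R=\lfloor N/2\rfloor=L/4+O(1)$. Mark the radial bonds between rings $r$
and $r+1$, for $0\le r<R$, in the left, bottom and right sectors. The top
sector is left unmarked. Then $m=3R^2$, and we take
\[
a=\lfloor0.44\,m\rfloor,\qquad b=\lfloor0.06\,m\rfloor .
\]

\paragraph{Type F: a cheap arm.}
In each of the three sectors the marked bonds form straight radial paths. There
is one for each transverse coordinate $s$ with $|s|<R$, of length
$\ell=R-|s|$. Take these paths as the lines, with thresholds
$\lceil\ell/2-\tau\sqrt\ell\,\rceil$, where $\tau=0.045\sqrt R$. By concavity
of the square root,
\[
\sum_{|s|<R}\sqrt{R-|s|}\le2\int_0^R\sqrt w\,dw=\tfrac43R^{3/2}.
\]
So the thresholds add up to at least $m/2-4\tau R^{3/2}=0.44\,m\ge a$. The
selected line therefore has at most $\ell/2-(\tau-1)\sqrt\ell$ active bonds.

Hoeffding's inequality \cite{hoeffding} says that, for $v\ge0$, a fraction at
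most $e^{-2v^2}$ of all patterns on $\ell$ bonds has at most
$\ell/2-v\sqrt\ell$ active bonds. The selected line lies on the arm
$g(r)=\operatorname{sgn}(s)\min(|s|,r)$ of its sector. Start the trace at this
arm. Only a fraction $e^{-2(\tau-1)^2}$ of the starting configurations can
contribute, and we enumerate just these. As $2\tau^2=0.00405R$, the time is at
most
\begin{equation}
\label{eq_F}
2^L\,e^{-0.0010125L+o(L)} .
\end{equation}

\paragraph{Type G: a cheap cut around the centre.}
Now let line $r$ consist of the $\ell=3(2r+1)$ marked bonds between rings $r$
and $r+1$. Give it the threshold $0.061\,\ell-0.003R$. The thresholds add up to
$0.061\,m-0.003R^2=0.06\,m\ge b$. We have
\[
\ln\tfrac{16}{15}+0.061\ln15<0.230<\tfrac13\ln2 .
\]
By \eqref{eq_count} with $\lambda=1/15$, the selected line $r$ therefore has at
most
\begin{equation}
\label{eq_patterns}
2^{2r+1}\,15^{-0.003R}
\end{equation}
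admissible patterns. Enumerate them. For each one, absorb the bonds of the line
into site weights. The square $Q=\{|x|,|y|\le r\}$ is then attached to the rest
of the lattice only along its top side.

\begin{lemma}
\label{lem_house}
For a fixed pattern on line $r$, the remaining sum can be computed in time
$2^{2(N-r)+o(L)}$ and memory $2^{N+o(L)}$.
\end{lemma}

\begin{proof}
On rings $r+1,\dots,N$ consider the two arms $g_\pm(y)=\pm\max(0,2r+2-y)$ of
the top sector. They start at the upper corners of ring $r+1$ and merge at
height $2r+2\le N$. Their $2r+3$ sites of height at most $2r+2$ form the
\emph{roof}. Let $D$ consist of $Q$ and the sites strictly between the two
arms, which are those with $y>r$ and $|x|+y\le2r+1$. Every uncut bond leaving
$D$ ends on the roof.

Multiply all factors that involve $D$, and sum over the spins of $D$. The
result is a table indexed by the roof spins. To compute it, use the columns
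$|x|\le r$ and raise a frontier from $y=-r$ to $y=2r+2-|x|$, keeping the two
corner spins $(\pm(r+1),r+1)$ as extra indices. This takes time and memory
$2^{2r+o(L)}$.

Next, fix the $N-r$ spins on $g_+$. Move this arm clockwise through the right,
bottom and left sectors to $g_-$, multiplying in each remaining factor once.
Contract the resulting vector with the table, requiring the spins on the common
part of $g_+$ and $g_-$ to equal those fixed at the start. There are $2^{N-r}$
starting configurations, and each costs $2^{N-r+o(L)}$. Since
$2r\le N\le2(N-r)$, both bounds follow.
\end{proof}

By \eqref{eq_patterns} and Lemma~\ref{lem_house}, the time for type G is at
most
\begin{equation}
\label{eq_Gtime}
2^{L+o(L)}\,15^{-0.003R}\le2^L\,e^{-0.002L+o(L)} .
\end{equation}

\section{Results and discussion}

Lemma~\ref{lem_int} requires $O(L^2)$ sums of the form \eqref{eq_sum}, and each
splits into $2^{o(L)}$ records. The records and the starting vectors are
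processed one at a time. Equations \eqref{eq_gamma}, \eqref{eq_F} and
\eqref{eq_Gtime}, together with $2e^{-0.0010125}<1.99798$, now prove the
following.

\begin{theorem}
All the numbers $\Omega(n,k)$ for the $L\times L$ square lattice can be
computed exactly by a deterministic algorithm
\begin{itemize}
\item in time $O(1.998^L)$ and memory $2^{L/2+o(L)}$ with open boundary
conditions;
\item in time $O(3.39^L)$ and memory $2^{L+o(L)}$ with periodic boundary
conditions.
\end{itemize}
\end{theorem}

The susceptibility studied in \cite{malarz}, like any other thermal average of
a function of $n$ and $k$, follows by a sum of $O(L^4)$ terms.

Both expansions are needed for the gain. The low-temperature coefficients alone
determine $F$ only if half of the marked bonds may be active, and a cut with
this density of active bonds has essentially all its states. Adding the
high-temperature coefficients lets the two series share this half. It is shared
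as $0.25+0.25$ on the torus and as $0.44+0.06$ on the open lattice.

Several ingredients have precedents. Lemma~\ref{lem_int} is a variant of the
interpolation on the middle Hamming weights by which Alman and Williams
\cite{alman} showed that Walsh--Hadamard matrices are not rigid. Averaging over
the possible cuts of a low-degree expansion appears in the area law of Arad,
Landau and Vazirani \cite{arad}. Sparse cuts were used for exact enumeration by
Zbarsky \cite{zbarsky} and Nederlof \cite{nederlof}, and recently by Tu
\cite{tu} for the high-temperature series of the Ising model. The memory bound
on the open lattice comes from the familiar corner transfer matrix geometry
\cite{baxter}. What is new here is that the \emph{whole} finite-lattice
polynomial can be recovered from orders at which cheap cuts still exist,
together with the sweeps of Secs.~\ref{sec_torus} and \ref{sec_open} that use
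these cuts.

The recent subexponential counting algorithms, summarized in \cite{meich}, also
split a tensor network into simpler ones, and also use interpolation on an
interval of weights \cite[Sec.~2]{fischer}. They take time
$\exp O(v/\sqrt{\log v})$ on sparse instances with $v$ variables. Here $v$ is
of order $L^2$, so a direct application is slower than the transfer matrix.

The improvement is asymptotic. The algorithm has not been implemented, its
$2^{o(L)}$ factors are large, and we do not expect it to be faster at the sizes
now within reach. On the open lattice the saving in time is small, although it
shows that $2$ is not the optimal base. The constants have not been fully
optimized. The argument does not cover the $L\times L$ cylinder used in
\cite{kim}, for which we do not know how to improve on $2^L$.

\end{document}
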